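\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\newcommand{\Area}{\operatorname{Area}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}

\title[Dehn Functions and Word Problems via Small Cancellation]{Dehn Functions and Word Problems for Decidable Group Presentations via Small Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cummins that turns a computably enumerable machine into a two-generator decidable minimal presentation whose word problem and Dehn function reflect the language and the running time of the machine. We also recover his list of the ways in which solvability of the word problem, solvability of the bounded word problem, and computability of the Dehn function can be combined.

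The original proof simulates the machine by an $S$-machine. Ours involves no simulation. Each accepting computation contributes two relators $XY^m$ and $XY^{m+1}$, where $X$ and $Y$ are small cancellation words.
\end{abstract}

\maketitle

\section{Introduction}

A finite presentation always has solvable bounded word problem, and its word problem is solvable exactly when its Dehn function is computable. Grigorchuk and Ivanov asked how much of this equivalence survives when the set of relators is infinite.

\begin{problem}[{\cite[Problem 1.1]{GI}}]
Let $P$ be a finitely generated decidable presentation.

$(\mathrm a)$ Does a solvable word problem force the Dehn function of $P$ to be computable?

$(\mathrm b)$ Does a computable Dehn function force the word problem of $P$ to be solvable?
\end{problem}

Their Example 2.4 settles (b) negatively, using a redundant set of relators. Cummins \cite{C} answered both parts negatively for minimal presentations. Taking the bounded word problem into account as well, he distinguished eight cases, and we keep his numbering.

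\begin{center}
\begin{tabular}{|l||c|c|c|c|c|c|c|c|}
\hline
Case & \textbf{1} & \textbf{2} & \textbf{3} & \textbf{4} & \textbf{5} & \textbf{6} & \textbf{7} & \textbf{8} \\ \hline
Word problem solvable & y & y & y & y & n & n & n & n \\ \hline
Bounded word problem solvable & y & y & n & n & y & y & n & n \\ \hline
Dehn function computable & y & n & y & n & y & n & y & n \\ \hline
\end{tabular}
\end{center}

\begin{theorem}[\cite{C}]\label{cases}
Cases \textbf{2} and \textbf{5} do not occur for finitely generated decidable presentations. Each of the other six cases occurs for a finitely generated decidable minimal presentation.
\end{theorem}

The main theorem of \cite{C}, from which these examples are drawn, concerns \emph{union machines}. These are Turing machines that may have infinitely many commands; see Section 2.

\begin{theorem}[{\cite[Theorem 3]{C}}]\label{main}
Let $M_\infty$ be a c.e.\ union machine that accepts $L\subseteq A^*$, and suppose that its time function $T$ has superadditive fourth power. For $u\in L$ let $\ell(u)$ be the length of a shortest accepting computation. There are a decidable minimal presentation $P$ on the generators $a,b$ and an injective map $u\mapsto X_u$ from $A^*$ to words in $a,b$ such that:
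\begin{enumerate}
\item $X_u$ is trivial in $P$ if and only if $u\in L$;
\item $P$ has solvable word problem if and only if $L$ is decidable;
\item the Dehn function of $P$ is equivalent to $T(n)^4$;
\item $\Area(X_u)=2\ell(u)^4+5$ for every $u\in L$.
\end{enumerate}
\end{theorem}

In \cite{C}, part 4 gives only the order of magnitude $\ell(u)^4$. The proof there extends the $S$-machine constructions of Birget, Ol'shanskii, Rips and Sapir \cite{SBR,BORS} to union machines, solves the word problem in the resulting infinitely generated group, and then controls areas under an embedding into a two-generator group. We replace all of these steps by the following statement, in which no machine appears.

\begin{theorem}\label{cost}
Let $A$ be a finite alphabet. There are a constant $C$ and a computable injective map $u\mapsto X_u$ from $A^*$ to words in $a,b$, with
$$|u|+100\le |X_u|\le C(|u|+1),$$
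for which the following holds. Let $E\subseteq A^*\times\{2,3,\dots\}$ be c.e., let $L$ be its projection to $A^*$, and put $c(u)=\min\{m\mid (u,m)\in E\}$ for $u\in L$. Then there is a decidable minimal presentation $P(E)$ on the generators $a,b$ such that:
\begin{enumerate}
\item $X_u$ is trivial in $P(E)$ if and only if $u\in L$;
\item $P(E)$ has solvable word problem if and only if $L$ is decidable;
\item $\Area(X_u)=2c(u)+1$ for every $u\in L$;
\item if $g$ is superadditive, $g(n)\ge n/2$ for all $n$, and $2c(u)+1\le g(|X_u|)$ for all $u\in L$, then the Dehn function $f$ of $P(E)$ satisfies $f(n)\le g(2n)$.
\end{enumerate}
\end{theorem}

The construction varies the familiar presentation $\langle y\,\|\,y^m,y^{m+1}\rangle$ of the trivial group. The relators $xy^m$ and $xy^{m+1}$ kill $y$ in two steps and $x$ in $2m+1$ steps, and exponent sums show that $x$ cannot be killed faster. If $m\geq 2$, neither relator becomes redundant when $x$ is already known to be trivial. So each time a pair $(u,m)$ is enumerated into $E$, we can add two such relators, with $x=x_u$ and a new letter $y$, without losing minimality. To get down to two generators we replace the letters by small cancellation words. The only results quoted in the proofs of Theorems \ref{main} and \ref{cost} are two classical facts about such words, Lemmas \ref{green} and \ref{asph}.

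Several ingredients have earlier sources. Our words generalize those used for the embedding in \cite[Section 9]{C}. Padding the $i$th relator to make an enumerable set decidable is Craig's trick \cite{Cr}. The work closest to our lower bound for area is that of Kapovich \cite{K}. He reduces area estimates for infinite presentations to arithmetic by means of conjugation-invariant homomorphisms to $\mathbb Z$, including those that come from asphericity of $C'(1/6)$ presentations, though minimality and decidability are not his aims. Ivanov \cite[Proposition 1.1]{I} also separates the word problem from the bounded word problem for decidable presentations.

Section 2 contains the definitions, and Section 3 derives Theorem \ref{cases} from Theorem \ref{cost}. The small cancellation words are introduced in Section 4. We prove Theorem \ref{cost} in Section 5 and Theorem \ref{main} in Section 6.

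\section{Preliminaries and Definitions}

We abbreviate ``computably enumerable'' to c.e. In a presentation $P=\langle Z\,\|\,R\rangle$, the set $Z$ is finite and $R$ consists of nonempty cyclically reduced words. We call $P$ \emph{decidable} if $R$ is decidable, and \emph{minimal} if no relator lies in the normal closure of the others. Relators are listed only up to cyclic shifts and inversion. Adding the shifts and inverses, as is done in \cite{C}, affects neither decidability nor area.

If $w$ lies in the normal closure $\ncl{R}$, then $\Area(w)$ is the least number of conjugates of relators and their inverses whose product is $w$ in the free group. Equivalently, it is the least number of 2-cells in a van Kampen diagram for $w$. The \emph{Dehn function} is
$$f(n)=\max\{\Area(w)\mid w\in\ncl{R},\ |w|\le n\}.$$
The \emph{bounded word problem} asks, given $w$ and $n$, whether $w$ is trivial with area at most $n$.

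We write $f\preceq g$ if there is an integer $d\geq1$ with $f(n)\le dg(dn)+dn$ for all $n\ge1$. The functions are \emph{equivalent} if also $g\preceq f$. A nonnegative real-valued function $g$ is \emph{superadditive} if $g(m)+g(n)\le g(m+n)$ for all positive integers $m,n$. Such a function is nondecreasing.

A \emph{union machine} is a nondeterministic multitape Turing machine with a finite input alphabet $A$, except that its sets of states, tape letters and commands may be countably infinite. It is \emph{c.e.} if these sets are c.e. Each command is a finite list of symbols that prescribes a replacement next to each head. Hence one can check whether a given finite sequence of commands takes the input configuration of $u$ to an accept configuration. The input configuration of $u$ has length $|u|+e$, where the constant $e\ge1$ counts end markers and state letters. The \emph{time function} is
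$$T(n)=\max\{\ell(u)\mid u\in L,\ |u|+e\le n\},$$
with $\max\emptyset=0$. (If $\ell(u)=0$ for some $u$, then the start state is the accept state and $T$ vanishes. This is excluded in \cite{C}, where all functions grow at least linearly. Thus part 4 of Theorem \ref{main} does give area of order $\ell(u)^4$.)

Let $\U$ be a set of nonempty cyclically reduced words. It satisfies $C'(\lambda)$ if, whenever $r\neq r'$ are cyclic shifts of words in $\U^{\pm1}$, every common prefix of $r$ and $r'$ is shorter than $\lambda|r|$. We will use two standard results.

\begin{lemma}[Greendlinger; {\cite[Theorem V.4.4]{LS}}]\label{green}
Suppose $\U$ satisfies $C'(\lambda)$ with $\lambda\le1/6$. Every nonempty reduced word in $\ncl{\U}$ has a subword $s$ such that some cyclic shift of a word in $\U^{\pm1}$ has the form $st$ with $|s|>(1-3\lambda)|st|$.
\end{lemma}

\begin{lemma}[{\cite{CCH}, \cite[Theorem 13.3]{O}}; see also {\cite[Theorem 2.18]{G}}]\label{asph}
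Suppose $\U$ satisfies $C'(1/6)$, and no word of $\U$ is a proper power or a cyclic shift of another word of $\U$ or of its inverse. Then the presentation 2-complex with relators $\U$ has trivial $\pi_2$.
\end{lemma}

\section{Construction of Presentations Using Theorem \ref{cost}}

In this section we prove Theorem \ref{cases}. Fix a c.e.\ undecidable set $K$ of positive integers. We apply Theorem \ref{cost} with a one-letter alphabet and identify each word with its length, so that the words $X_u$ become $X_0,X_1,\dots$. We write $f$ for the Dehn function of the presentation under discussion.

\medskip\noindent\emph{Cases \textbf{2} and \textbf{5}.}
We repeat the observation of \cite{C}. Suppose the bounded word problem is solvable. If the word problem is also solvable, we can list the trivial words of length at most $n$ and find their areas, so $f$ is computable. If $f$ is computable, we solve the word problem by asking whether $w$ is trivial with area at most $f(|w|)$. So neither case occurs.

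\medskip\noindent\emph{Cases \textbf{1} and \textbf{6}.}
These are the classical cases, realized by finite presentations. For case \textbf{1} take $\langle a\,\|\,a\rangle$. For case \textbf{6} take a finite presentation with unsolvable word problem, which exists by the Novikov--Boone theorem \cite[Section IV.7]{LS}, and discard redundant relators one at a time. Like every finite presentation, it has solvable bounded word problem \cite[Proposition 1.1(c)]{I}. Since case \textbf{5} does not occur, $f$ is not computable.

\medskip\noindent\emph{Cases \textbf{3} and \textbf{7}.}
Put
$$E_7=\{(n,2)\mid n\in K\},\qquad E_3=E_7\cup\{(n,3)\mid n\ge0\}.$$
The word problem is solvable for $P(E_3)$ and unsolvable for $P(E_7)$. In both presentations, $X_n$ is trivial with area at most $5$ exactly when $n\in K$, so the bounded word problem is unsolvable. Part 4 of Theorem \ref{cost}, with $g(n)=n/2$, gives $f(n)\le n$.

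As in \cite{C}, we make the Dehn function computable by adding a factor that dominates it. Here it suffices to add a generator $z$ and the relator $z$. Deleting $z$ from products of conjugates shows that the word problem and the areas of words in $a,b$ are unchanged, and that the old relators remain irredundant. The exponent sum of $z$ shows that the new relator is irredundant and that $\Area(z^n)=n$. A trivial word of length $n$ with $p$ letters $z^{\pm1}$ has area at most $p+(n-p)$. So the new Dehn function is exactly $n$, and we obtain cases \textbf{3} and \textbf{7}.

\medskip\noindent\emph{Case \textbf{4}.}
Let $n_k=2^{4^k}$, so that $n_{k+1}=n_k^4$, and put
$$E_4=\{(n_k,n_k^3)\mid k\ge1\}\cup\{(n_k,2)\mid k\in K\}.$$
The set $L=\{n_k\mid k\geq 1\}$ is decidable, so $P(E_4)$ has solvable word problem. Its bounded word problem is unsolvable, because $\Area(X_{n_k})\le5$ exactly when $k\in K$.

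We show that $f$ is not even equivalent to a computable function. Let $\mu(x)$ be the largest of $1$ and the numbers $2c(n)+1$ with $n\in L$, $n\le x$. The function $x\mu(x)$ is superadditive, so part 4 gives $f(x)\le2x\mu(2x)$. Since $2n_j^3+1\le n_{j+1}$, it follows that
$$f(x)\le 2xn_k\qquad\text{if } k\in K \text{ and } 2x<n_{k+1}.$$
Suppose a computable function $\varphi$ is equivalent to $f$, with constant $d$ in both directions. Put $x_k=2Cn_k\geq |X_{n_k}|$. For $k\notin K$ we have
$$n_k^3\le f(x_k)\le d\varphi(dx_k)+dx_k,$$
while for large $k\in K$ we have
$$\varphi(dx_k)\le df(d^2x_k)+d^2x_k=O(n_k^2).$$
So for all large $k$, we have $k\in K$ if and only if $\varphi(dx_k)<n_k^{5/2}$. This would make $K$ decidable.

\medskip\noindent\emph{Case \textbf{8}.}
Let $\kappa(1),\kappa(2),\dots$ be a computable listing of $K$, and put
$$E_8=\{(2n,2)\mid n\in K\}\cup\{(2\kappa(t)+1,\,t+1)\mid t\ge1\}.$$
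In $P(E_8)$, the word $X_{2n}$ has area $5$ if $n\in K$ and is nontrivial otherwise. Hence both word problems are unsolvable. If $n\in K$, then part 3 shows that $n=\kappa(t)$ for some $t\le f(|X_{2n+1}|)$. So $f$ is not computable, since it could be used to decide $K$. \qed

\section{The Words $W(v)$}

Let $V$ be the set of positive words in $a,b$ that begin and end with $b$ and do not contain $aa$. For $v\in V$ put
$$W(v)=a^{100}\,v\,a^{101}\,v\cdots a^{199}\,v,$$
a word of length $100|v|+14950$. Let $\W=\{W(v)\mid v\in V\}$.

\begin{lemma}\label{small}
The map $v\mapsto W(v)$ is injective, and $\W$ satisfies $C'(1/12)$ and the hypotheses of Lemma \ref{asph}.
\end{lemma}

\begin{proof}
Call the subwords $ba^jvaa$, $100\le j\le199$, of the cyclic word $W(v)$ its \emph{signatures}. Suppose that $ba^jvaa$ occurs in the cyclic word $W(v')$. It must begin at the unique occurrence of $ba^jb$. As $v$ and $v'$ both end in $b$ and avoid $aa$, reading on to the next $aa$ shows that $v=v'$. Thus a signature determines both $v$ and its own position in $W(v)$. In particular, $W(v)$ is neither a proper power nor a cyclic shift of $W(v')$ with $v'\neq v$.

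Signatures have length at most $|v|+202$, and consecutive signatures begin at most $|v|+199$ letters apart. So every subword of the cyclic word $W(v)$ of length at least $2|v|+400$ contains a signature, and therefore occurs at no other position in any cyclic word of $\W$. The same holds for the inverse words, and a positive word has no letter in common with a negative one. Finally, $2|v|+400<|W(v)|/12$.
\end{proof}

\begin{lemma}\label{dehn}
Let $\U\subseteq\W$. Every $w\in\ncl{\U}$ is a product of conjugates of words $U_1^{\pm1},\dots,U_p^{\pm1}$ with $U_j\in\U$ and $\sum_j|U_j|\le2|w|$. If $\U$ is decidable, then so is $\ncl{\U}$.
\end{lemma}

\begin{proof}
This is Dehn's algorithm. Freely reduce $w$. If the result is nonempty, Lemma \ref{green} gives a subword $s$ and a cyclic shift $st$ of some $U^{\pm1}$, $U\in\U$, with $|s|>\frac34|U|$. Replacing $s$ by $t^{-1}$ multiplies $w$ by a conjugate of $U^{\mp1}$ and shortens it by more than $|U|/2$. The first claim follows by induction on $|w|$.

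Only words $U$ shorter than $2|w|$ can be used in such a step. So if $\U$ is decidable, we can take any word and perform these steps until none applies. The word lies in $\ncl{\U}$ exactly when the result is empty.
\end{proof}

The next lemma, a standard consequence of asphericity, allows us to take exponent sums as if the words of $\W$ were letters.

\begin{lemma}\label{theta}
For each $W\in\W$ there is a homomorphism $\theta_W:\ncl{\W}\to\mathbb Z$, invariant under conjugation by $F(a,b)$, with $\theta_W(W)=1$ and $\theta_W(W')=0$ for all other $W'\in\W$.
\end{lemma}

\begin{proof}
Send a product $\prod_j g_jW_j^{\epsilon_j}g_j^{-1}$, with $W_j\in\W$ and $\epsilon_j=\pm1$, to the sum of those $\epsilon_j$ for which $W_j=W$. We need only check that this sum is zero when the product equals $1$ in $F(a,b)$. Such a product defines a map from the 2-sphere to the presentation complex of $\langle a,b\,\|\,\W\rangle$: disjoint discs go to the cells $W_j$ with orientations $\epsilon_j$, and the rest of the sphere goes to the 1-skeleton. This map is null-homotopic by Lemmas \ref{asph} and \ref{small}. As the complex has no 3-cells, the cellular 2-cycle carried by the map is zero. Our sum is the coefficient of the cell $W$ in that cycle.
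\end{proof}

\section{The Group Presentation $P(E)$}

We now prove Theorem \ref{cost}. Identify $A$ with $\{1,\dots,q\}$. For $u=j_1\cdots j_n\in A^*$ and $i\ge1$ put
$$X_u=W(b\,ab^{j_1}ab^{j_2}\cdots ab^{j_n}),\qquad Y_i=W(b^{i+1}).$$
These are pairwise distinct words of $\W$. The word $X_u$ obeys the stated length bounds with $C=15050+100(q+1)$, and $|Y_i|>i$.

Choose a computable listing $(u_1,m_1),(u_2,m_2),\dots$ of $E$, allowing repetitions. (If $E$ is empty, there are no indices $i$ in what follows.) Define
$$P(E)=\langle\, a,b\ \|\ r_i,\ r_i'\ \ (i\ge1)\,\rangle,\qquad r_i=X_{u_i}Y_i^{m_i},\quad r_i'=X_{u_i}Y_i^{m_i+1}.$$
The relators are positive words, so they are cyclically reduced. In the free group,
\begin{equation}\label{kill}
Y_i=r_i^{-1}r_i',\qquad X_{u_i}=r_i\,\bigl((r_i')^{-1}r_i\bigr)^{m_i}.
\end{equation}
Hence the relators have the same normal closure as the set
$$\U=\{X_u\mid u\in L\}\cup\{Y_i\mid i\ge1\}\subseteq\W.$$

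\begin{lemma}\label{decmin}
The presentation $P(E)$ is decidable and minimal.
\end{lemma}

\begin{proof}
Since $|Y_i|>i$, a word of length $n$ is a relator only if it equals $r_i$ or $r_i'$ for some $i<n$. These finitely many words can be computed, so $P(E)$ is decidable.

The homomorphism $\theta_{Y_i}$ takes the value $m_i$ on $r_i$, the value $m_i+1$ on $r_i'$, and the value $0$ on every other relator. If one of $r_i,r_i'$ were in the normal closure of the remaining relators, then one of $m_i,m_i+1$ would divide the other. This is impossible because $m_i\ge2$.
\end{proof}

\begin{lemma}\label{area}
The word $X_u$ is trivial in $P(E)$ if and only if $u\in L$, and in that case $\Area(X_u)=2c(u)+1$.
\end{lemma}

\begin{proof}
If $u\in L$, choose $i$ with $(u_i,m_i)=(u,c(u))$. By \eqref{kill}, $X_u$ is trivial with area at most $2c(u)+1$.

Conversely, suppose $X_u$ is a product of $n$ conjugates of relators and their inverses. Let $p_i$ and $p_i'$ be the numbers of times that $r_i$ and $r_i'$ are used, counted with signs. Applying $\theta_{X_u}$ and $\theta_{Y_i}$ to the product gives
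$$\sum_{i\,:\,u_i=u}(p_i+p_i')=1,\qquad\qquad m_ip_i+(m_i+1)p_i'=0\quad\text{for all }i.$$
By the first equation there is an $i$ with $u_i=u$ and $(p_i,p_i')\ne(0,0)$. In particular, $u\in L$. By the second, $(p_i,p_i')$ is an integer multiple of $(m_i+1,-m_i)$. Therefore
$$n\ge|p_i|+|p_i'|\ge2m_i+1\ge2c(u)+1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{cost}]
Lemma \ref{decmin} shows that $P(E)$ is decidable and minimal, and Lemma \ref{area} gives parts 1 and 3.

If $L$ is decidable then so is $\U$, and Lemma \ref{dehn} solves the word problem. Conversely, by part 1 a solution of the word problem decides $L$. This proves part 2.

For part 4, note that $\Area(U)\le g(|U|)$ for every $U\in\U$. For $U=X_u$ this follows from part 3 and the hypothesis on $g$. For $U=Y_i$ it holds because $\Area(Y_i)\le2\le|Y_i|/2$ by \eqref{kill}. Given a trivial word $w$, take $U_1,\dots,U_p$ as in Lemma \ref{dehn}. By superadditivity,
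$$\Area(w)\le\sum_j\Area(U_j)\le\sum_j g(|U_j|)\le g(2|w|).\qedhere$$
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $E$ be the set of pairs $(u,t^4+2)$ such that $M_\infty$ has an accepting computation of length $t$ on the input $u$. This set is c.e., since we can enumerate all pairs consisting of an input word and a finite sequence of commands, and check each one. Its projection to $A^*$ is $L$, and $c(u)=\ell(u)^4+2$. Take $P=P(E)$. By Theorem \ref{cost}, $P$ is decidable and minimal, and it satisfies parts 1, 2 and 4 of Theorem \ref{main}.

It remains to estimate the Dehn function $f$. The function $g(n)=2T(en)^4+5n$ is superadditive because $T^4$ is. For $u\in L$ we have $|u|+e\le e|X_u|$, so $\ell(u)\le T(e|X_u|)$ and
$$2c(u)+1=2\ell(u)^4+5\le g(|X_u|).$$
Part 4 of Theorem \ref{cost} now gives
$$f(n)\le2T(2en)^4+10n.$$
In the other direction, if $T(n)>0$ then $T(n)=\ell(u)$ for some $u\in L$ with $|u|<n$. Then $|X_u|\le Cn$, and so
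$$T(n)^4\le\Area(X_u)\le f(Cn).$$
Hence $f$ is equivalent to $T^4$. \qed

\end{document}
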